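# Empirical spectral processes and a test for stationarity under four moments and for arbitrary window lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Preuß, Vetter and Dette proved a functional central limit theorem for sums of local periodograms of a smooth Gaussian linear process, with window length $T^{1/2}\ll N\ll T^{3/4}$. We prove it for nonlinear processes with four moments and summable dependence coefficients. The theorem holds for every window with $N\to\infty$ and $N/T\to0$, uniformly over weight functions of bounded $q$-variation with $q<2$. None of the moment, window or variation conditions can be relaxed. Under bounded variation in time we compute the bias and determine exactly when the original centering is valid. The limit theorem also holds for the pre-periodogram. A multiplier bootstrap yields a test whose only tuning parameter is $N$ and which detects alternatives at the parametric rate.

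**Keywords:** bootstrap; empirical spectral measure; locally stationary process; maximal inequality; physical dependence; $q$-variation

## 1. Introduction

Let $f(u,\lambda)$ be the time varying spectral density of a locally stationary process. The function

$$
D(v,\omega)=\frac1{2\pi}\int_0^1\big(1_{[0,v]}(u)-v\big)\int_0^{\pi\omega}f(u,\lambda)\,d\lambda\,du,\qquad (v,\omega)\in[0,1]^2,\tag{1.1}
$$

vanishes identically exactly when $f$ does not depend on $u$. Preuß, Vetter and Dette [14] estimated $D$ by cutting a sample of size $T$ into blocks of length $N$ and summing the block periodograms. Their main result, Theorem 2.1, gives weak convergence of this estimator at rate $\sqrt T$. It requires a Gaussian linear process, twice differentiable coefficient functions and $T^{1/2}\ll N\ll T^{3/4}$. They conjectured that bounded variation could replace differentiability. Their simulations also gave good results for windows far shorter than their theory allows.

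The related functional limit theorems known to us each impose a substantial restriction. For stationary series the theory goes back to Dahlhaus [4]. Mikosch and Norvaiša [12] need only four moments, but treat stationary linear processes. Bardet, Doukhan and León [1] allow stationary nonlinear processes, but work with Sobolev classes, which exclude the indicators in (1.1).

For locally stationary linear processes, Dahlhaus and Polonik [5] proved a limit theorem for the integrated pre-periodogram under the condition $E|\varepsilon_0|^k\le C^k$ for all $k$. They conjectured that much weaker moment conditions suffice for smaller index classes. Puchstein and Preuß [15] treat a multivariate Gaussian model and indicate, without proof, an extension to non-Gaussian linear processes. Bücher, Dette and Heinrichs [3] allow nonlinear processes but test a fixed number of lags. The recent Banach space invariance principle of Heinrichs and Rodríguez [9] assumes Lipschitz dependence on time, an entropy condition and $2+\kappa$ moments of the summands, which for quadratic statistics means more than four moments of the data.

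In Section 2 we prove the limit theorem for nonlinear processes with four moments and for all windows with $N\to\infty$ and $N/T\to0$. We then show that the upper bound $N\ll T^{3/4}$ is never needed for the centering used in [14]. The lower bound $N\gg T^{1/2}$ is needed if and only if some autocovariance at a nonzero lag changes over time, so it plays no role under the null hypothesis. The results confirm the conjecture of [14], and they give the conjectured version of [5] for index functions $1_{[0,v]}(u)\phi(\lambda)$. Section 3 treats the bootstrap, and all proofs are in the Appendix. Long memory is not covered, and no simulations are reported.

The main difficulty is tightness. With four moments, the increments of the process over a frequency interval of length $\eta$ have variance of order $\eta$, and no higher moment is available. This just fails Kolmogorov's criterion. We instead prove a maximal inequality for quadratic forms with values in $L^4$ of the frequency variable. It combines a coupling argument for scalar quadratic forms, in the manner of Liu and Wu [10], with the smoothness of the $L^4$ norm used by Pinelis [13] and Rio [16].

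## 2. The test statistic

Let $(\varepsilon_i)_{i\in\mathbb Z}$ be i.i.d. random elements, and put $\xi_t=(\varepsilon_{t+i})_{i\in\mathbb Z}$ and $\|g\|_p=\|g(\xi_0)\|_p$. If $Y$ is a function of the innovations, $Y^{(k)}$ denotes the same function with $\varepsilon_k$ replaced by an independent copy. The physical dependence coefficients of Wu [19] are

$$
\delta(g,l)=\|g(\xi_0)-g(\xi_0)^{(-l)}\|_4,\qquad l\in\mathbb Z .
$$

We observe centered variables with finite fourth moments,

$$
X_{t,T}=g_{t,T}(\xi_t),\qquad t=1,\dots,T.
$$

Nonnegative sequences $r_T$ on $\mathbb Z$ are called *uniformly summable* if $\sup_T\sum_l r_T(l)<\infty$ and $\lim_{m\to\infty}\limsup_T\sum_{|l|>m}r_T(l)=0$.

**Assumption 2.1.**

(i) The sequences $\delta_T(l)=\max_{t\le T}\delta(g_{t,T},l)$ are uniformly summable.

(ii) There is a Bochner measurable map $u\mapsto g_u\in L^4$ on $[0,1]$ with $\int_0^1\|g_{\lceil uT\rceil,T}-g_u\|_4\,du\to0$.

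Assumption 2.1 involves no rates. The next condition is used only to control expectations.

**Assumption 2.2.** The map $u\mapsto g_u$ has bounded variation in $L^2$, and $\sup_T\sum_{t\le T}\|g_{t,T}-g_{t/T}\|_2<\infty$.

Both assumptions hold for $X_{t,T}=g_{t/T}(\xi_t)$ if $u\mapsto g_u$ has bounded variation in $L^4$ and $\sum_l\sup_u\delta(g_u,l)<\infty$. They also hold for linear processes $X_{t,T}=\sum_l\psi_{t,T,l}\varepsilon_{t-l}$ with centered innovations, $E\varepsilon_0^4<\infty$ and

$$
\sum_l\max_t|\psi_{t,T,l}-\psi_l(t/T)|=O(1/T),\qquad \sum_l\Big(\sup_u|\psi_l(u)|+\mathrm{TV}(\psi_l)\Big)<\infty .
$$

This includes the model of [14].

Put $X_t(u)=g_u(\xi_t)$, $\gamma(u,h)=E X_0(u)X_h(u)$ and $f(u,\lambda)=(2\pi)^{-1}\sum_h\gamma(u,h)e^{-i\lambda h}$. Statements about $u$ are meant for almost all $u$. The null hypothesis $H_0$ is that $f(u,\lambda)$ does not depend on $u$.

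As in [14], let $T=NM$ with $N$ even. Write $\mathcal B_j=\{(j-1)N+1,\dots,jN\}$, $\lambda_k=2\pi k/N$ and $v_M=\lfloor vM\rfloor/M$. For $\phi:[0,\pi]\to\mathbb R$ define

$$
I_j(\lambda)=\frac1{2\pi N}\Big|\sum_{t\in\mathcal B_j}X_{t,T}e^{-i\lambda t}\Big|^2,\qquad Y_j(\phi)=\sum_{k=1}^{N/2}\phi(\lambda_k)I_j(\lambda_k),\qquad \hat F_T(v,\phi)=\frac1T\sum_{j\le vM}Y_j(\phi).
$$

With $\phi_\omega=1_{[0,\pi\omega]}$, the estimator of [14] is

$$
\hat D_T(v,\omega)=\hat F_T(v,\phi_\omega)-v_M\hat F_T(1,\phi_\omega).
$$

Let $\Phi_q$ be the class of all $\phi:[0,\pi]\to[-1,1]$ such that $\sum_i|\phi(x_i)-\phi(x_{i-1})|^q\le1$ whenever $x_0<x_1<\dots<x_n$. It contains every $\phi_\omega$. To describe the limit, put $b(\phi,h)=(2\pi)^{-1}\int_0^\pi\phi(\lambda)\cos(\lambda h)\,d\lambda$ and

$$
\sigma_u(\phi_1,\phi_2)=\frac1{2\pi}\int_0^\pi\phi_1(\lambda)\phi_2(\lambda)f^2(u,\lambda)\,d\lambda+\kappa_u(\phi_1,\phi_2),\tag{2.1}
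$$

$$
\kappa_u(\phi_1,\phi_2)=\lim_{L\to\infty}\frac1{4\pi^2}\sum_{|h|,|h'|<L}b(\phi_1,h)b(\phi_2,h')\sum_{t\in\mathbb Z}\operatorname{cum}\big(X_0(u),X_h(u),X_t(u),X_{t+h'}(u)\big).
$$

The existence of this limit is part of the next theorem. For a linear process whose innovations have variance one and fourth cumulant $\kappa_4$, it equals $\kappa_4(4\pi^2)^{-1}\int_0^\pi\phi_1f\,d\lambda\int_0^\pi\phi_2f\,d\lambda$. The symbol $\Rightarrow$ denotes weak convergence in the supremum norm.

**Theorem 2.3.** *Suppose that Assumption 2.1 holds, $N\to\infty$, $M\to\infty$ and $1\le q<2$. Then*

$$
\sqrt T(\hat F_T-E\hat F_T)\Rightarrow\mathbb F\qquad\text{in }\ell^\infty([0,1]\times\Phi_q),
$$

*where $\mathbb F$ is a tight centered Gaussian process with*

$$
\operatorname{Cov}\big(\mathbb F(v_1,\phi_1),\mathbb F(v_2,\phi_2)\big)=\int_0^{\min(v_1,v_2)}\sigma_u(\phi_1,\phi_2)\,du.
$$

*In particular, $\sqrt T(\hat D_T-E\hat D_T)\Rightarrow G$, where $G(v,\omega)=\mathbb F(v,\phi_\omega)-v\mathbb F(1,\phi_\omega)$.*

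For Gaussian processes $\kappa_u=0$, and $G$ is the limit found in [14]. The process studied there is

$$
\hat G_T=\sqrt T(\hat D_T-D_{N,M}),\qquad D_{N,M}(v,\omega)=D\big(v_M,\,2\lfloor\omega N/2\rfloor/N\big).
$$

Its bias is governed by the function

$$
\beta(v,\omega)=\frac1{2\pi}\sum_{h\ge1}\Big(\cos(\pi\omega h)-1-\frac{\sin(\pi\omega h)}{\pi}\Big)\int_0^1\big(1_{[0,v]}(u)-v\big)\gamma(u,h)\,du .
$$

**Theorem 2.4.** *Suppose that Assumptions 2.1 and 2.2 hold and $N,M\to\infty$. Then, uniformly on $[0,1]^2$,*

$$
E\hat D_T=D_{N,M}+\beta/N+o(1/N)+o(T^{-1/2}).\tag{2.2}
$$

(a) *If $\gamma(u,h)$ is constant in $u$ for every $h\ne0$, in particular under $H_0$, then $\hat G_T\Rightarrow G$ without any further condition on $N$.*

(b) *Otherwise $\beta\not\equiv0$. If $\sqrt T/N\to c<\infty$, then $\hat G_T\Rightarrow G+c\beta$. If $\sqrt T/N\to\infty$, then $\sup|\hat G_T|\to\infty$ in probability. Hence $\hat G_T\Rightarrow G$ if and only if $\sqrt T/N\to0$.*

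The same method applies to the pre-periodogram

$$
J_T(j/T,\lambda)=\frac1{2\pi}\sum_{\substack{1\le s,t\le T\\ \lfloor (s+t)/2\rfloor=j}}X_{s,T}X_{t,T}\cos(\lambda(t-s)).
$$

Let $\nu_T$ be either $(2\pi)^{-1}$ times Lebesgue measure on $[0,\pi]$, as in [5], or the measure with mass $1/T$ at each point $2\pi k/T$, $1\le k\le T/2$, as in [14]. For even $T$ put

$$
\tilde F_T(v,\phi)=\frac1T\sum_{j\le vT}\int\phi(\lambda)J_T(j/T,\lambda)\,\nu_T(d\lambda),\qquad \tilde D_T(v,\omega)=\tilde F_T(v,\phi_\omega)-\frac{\lfloor vT\rfloor}T\tilde F_T(1,\phi_\omega).
$$

**Theorem 2.5.** *Under Assumption 2.1, $\sqrt T(\tilde F_T-E\tilde F_T)\Rightarrow\mathbb F$ in $\ell^\infty([0,1]\times\Phi_q)$ for $1\le q<2$ and both choices of $\nu_T$. If Assumption 2.2 also holds, then $\sqrt T(\tilde D_T-D)\Rightarrow G$.*

**Remark 2.6.** The moment, window and variation conditions of Theorem 2.3 are sharp, already for i.i.d. data.

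*Moments.* Let the $X_t$ be i.i.d. and centered with finite variance, and let $M$ be even. Parseval's identity gives

$$
Y_j(1)=\frac1{4\pi}\sum_{t\in\mathcal B_j}X_t^2+\frac12\big(I_j(\pi)-I_j(0)\big).
$$

The last term contains no squares, so it is centered with bounded variance. Hence

$$
\sqrt T\hat D_T(1/2,1)=\frac1{8\pi\sqrt T}\sum_{t\le T/2}(X_t^2-X_{t+T/2}^2)+o_P(1).
$$

By the converse of the central limit theorem, this is tight only if $EX_1^4<\infty$.

*Windows.* The estimator $\hat D_T$ vanishes for $v<1/M$ and for $\omega<2/N$. For Gaussian white noise, $G(v,\omega)$ is nondegenerate whenever $0<v<1$ and $\omega>0$. So both $N\to\infty$ and $M\to\infty$ are needed.

*Variation.* For Gaussian white noise, $\mathbb F(1,\cdot)$ is a multiple of a Wiener integral. Divide $[0,\pi]$ into $n$ equal intervals, and let $\phi$ take a value $\pm1/(2\sqrt n)$ on each. These functions lie in $\Phi_2$ and their $L^2$ norms tend to zero. Yet the maximum of $\mathbb F(1,\phi)$ over the signs tends to a positive constant. A tight Gaussian process is uniformly continuous in its standard deviation semimetric [18, Example 1.5.10], so there is no tight limit for $q=2$. The same threshold appears for the classical empirical process; see Dudley [6].

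**Remark 2.7.** The theorem of [5] allows index functions with a more general dependence on $u$, so Theorem 2.5 does not contain it. On the other hand, that theorem requires bounded variation in $\lambda$, whereas $\Phi_q$ contains functions of unbounded variation when $q>1$.

## 3. Bootstrapping the test statistic

The autoregressive bootstrap of [14] generates Gaussian series and therefore does not reproduce the term $\kappa_u$ in (2.1). Moreover, $\kappa_u$ may depend on $u$ even under $H_0$. We therefore attach a random multiplier to each block, an idea used in related problems by Shao [17] and in [3, 9]. The blocks are those of the statistic, so no new tuning parameter appears.

Let $e_1,e_2,\dots$ be i.i.d. with mean zero and variance one, independent of the innovations. With $\bar Y=M^{-1}\sum_jY_j$, define

$$
\hat G_T^*(v,\omega)=\frac1{\sqrt T}\sum_{j=1}^M\big(1\{j\le vM\}-v_M\big)\,e_j\big(Y_j(\phi_\omega)-\bar Y(\phi_\omega)\big).
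$$

Let $\hat c_{1-\alpha}$ be the $(1-\alpha)$-quantile of $\sup|\hat G_T^*|$ given the data, and let $c_{1-\alpha}$ be that of $\sup|G|$, where $0<\alpha<1$. We reject $H_0$ if

$$
\sqrt T\sup|\hat D_T|>\hat c_{1-\alpha}.\tag{3.1}
$$

To describe alternatives, suppose that

$$
E X_{s,T}X_{t,T}=\gamma_T(t-s)+a_T\Delta_T(s,t-s),\qquad a_T>0.\tag{3.2}
$$

Here we require that the sequences $\max_s|\Delta_T(s,\cdot)|$ are uniformly summable and that $\int_0^1|\Delta_T(\lceil uT\rceil,h)-\Delta(u,h)|\,du\to0$ for each $h$. Let $D_\Delta$ be given by (1.1) with $(2\pi)^{-1}\sum_h\Delta(u,h)\cos(\lambda h)$ in place of $f$.

**Theorem 3.1.** *Suppose that Assumption 2.1 holds, $f$ is not zero almost everywhere, and $N,M\to\infty$.*

(a) *Suppose either that $EX_{s,T}X_{t,T}$ depends only on $t-s$ and $T$, or that $H_0$ and Assumption 2.2 hold. Then $\sqrt T\hat D_T\Rightarrow G$ and $\hat c_{1-\alpha}\to c_{1-\alpha}$ in probability. The rejection probability of (3.1) tends to $\alpha$.*

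(b) *If (3.2) holds with $\sqrt Ta_T\to c<\infty$, then $\sqrt T\hat D_T\Rightarrow G+cD_\Delta$ and $\hat c_{1-\alpha}\to c_{1-\alpha}$ in probability.*

(c) *If (3.2) holds with $\sqrt Ta_T\to\infty$ and $D_\Delta\not\equiv0$, then the rejection probability tends to one. This includes every case in which $H_0$ fails.*

(d) *Statements (a)–(c) remain true if one observes $X_{t,T}+\mu(t/T)$, where the unknown function $\mu$ is constant, or where $\mu$ has bounded variation and $N=o(\sqrt T)$.*

By part (d), the short windows excluded in [14] make the test insensitive to trends and level shifts.

## Appendix: Proofs

We write $X_t=X_{t,T}$ and set $g_{t,T}=0$ for $t\notin\{1,\dots,T\}$. The constant $C$ may change from line to line. For each $T$, every sample process below is a continuous linear image of a finite-dimensional random vector, so no measurability problems arise.

Let $\mathcal F_k=\sigma(\varepsilon_i:i\le k)$ and $P_kY=E(Y|\mathcal F_k)-E(Y|\mathcal F_{k-1})$. Then $Y-EY=\sum_kP_kY$ and $P_kY=E(Y-Y^{(k)}|\mathcal F_k)$. Consequently, for centered $g$,

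$$
\|g\|_4\le\sum_l\delta(g,l),\qquad |\operatorname{Cov}(Y,Y')|\le\sum_k\|Y-Y^{(k)}\|_2\|Y'-Y'^{(k)}\|_2.\tag{A.1}
$$

Put $\Theta=\sup_T\sum_l\delta_T(l)$ and $\delta(l)=\liminf_T\delta_T(l)$. Passing to almost everywhere convergent subsequences in Assumption 2.1(ii) shows that $g_u$ is centered and $\delta(g_u,l)\le\delta(l)$. Fatou's lemma gives $\sum_l\delta(l)\le\Theta$. By (A.1),

$$
|EX_sX_t|\le r_T(t-s),\qquad |\gamma(u,h)|\le r(h).
$$

Here $r_T(h)=\sum_l\delta_T(l)\delta_T(l+h)$ is uniformly summable and $r(h)=\sum_l\delta(l)\delta(l+h)$ is summable. Since translation is continuous in $L^1(\mathbb R;L^4)$, for each fixed $i$ we also have

$$
\int_0^1\|g_{\lceil uT\rceil+i,T}-g_u\|_4\,du\to0.\tag{A.2}
$$

Let $g^{[m]}(\xi_0)=E(g(\xi_0)\mid\varepsilon_{-m},\dots,\varepsilon_m)$. Then $\delta(g^{[m]},l)\le\delta(g,l)$. Adding one innovation at a time to the conditioning gives $\|g-g^{[m]}\|_4\le\sum_{|l|>m}\delta(g,l)$. Hence the dependence coefficients of all $g_{t,T}-g_{t,T}^{[m]}$ are dominated by one sequence with sum

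$$
\Theta_{T,m}=2\sum_l\min\Big\{\delta_T(l),\sum_{|i|>m}\delta_T(i)\Big\},\qquad\text{and}\qquad\lim_{m\to\infty}\limsup_T\Theta_{T,m}=0.\tag{A.3}
$$

We define $\Theta_m$ in the same way from $\delta$, so that $\Theta_m\to0$.

### A.1. Proof of Theorem 2.3

For $x\in\mathbb R^d$ write $|x|_p=(d^{-1}\sum_i|x_i|^p)^{1/p}$, and let $|x|_\infty$ be the maximum norm. The main tool is the following inequality, whose constant does not depend on $d$. In it, $N$ and $M$ are arbitrary positive integers.

**Lemma A.1.** *Let $U_t,V_t$ be centered functions of the innovations with*

$$
\|U_t-U_t^{(k)}\|_4\le\delta^U(t-k),\qquad\|V_t-V_t^{(k)}\|_4\le\delta^V(t-k),
$$

*where $\delta^U,\delta^V$ have finite sums $\Theta_U,\Theta_V$. Let $a_{st}\in\mathbb R^d$ be such that every row sum and every column sum of each matrix $(|a_{st}|_\infty^2)_{s,t\in\mathcal B_j}$ is at most $A^2$. Put*

$$
Q_j=\sum_{s,t\in\mathcal B_j}a_{st}(U_sV_t-EU_sV_t).
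$$

*Then for all real $w_1,\dots,w_M$,*

$$
\Big\|\max_{n\le M}\Big|\sum_{j\le n}w_jQ_j\Big|_4\Big\|_2\le24\,\Theta_U\Theta_V\,A\Big(N\sum_{j\le M}w_j^2\Big)^{1/2}.
$$

*Proof.* In any real space $L^4(\mu)$, the second derivative of $z\mapsto\|x+zy\|^2$ is at most $6\|y\|^2$. Thus, for $x\neq 0$,

$$
\|x+y\|^2\le\|x\|^2+2\|x\|^{-2}\int x^3y\,d\mu+3\|y\|^2.
$$

Take for $\mu$ first the underlying probability measure and then the uniform law on $\{1,\dots,d\}$. For martingale differences $y_k$ the linear term has mean zero. We obtain the known inequalities [16, 13]

$$
\Big\|\sum_ky_k\Big\|_4^2\le3\sum_k\|y_k\|_4^2,\qquad E\Big|\sum_ky_k\Big|_4^2\le3\sum_kE|y_k|_4^2,\tag{A.4}
$$

in the scalar and the vector case respectively. For real $c_t$, the first of these and Young's inequality give

$$
\Big\|\sum_tc_tV_t\Big\|_4^2\le3\sum_k\Big(\sum_t|c_t|\delta^V(t-k)\Big)^2\le3\Theta_V^2\sum_tc_t^2 .
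$$

Applying this to each coordinate yields $\big\||\sum_{t\in\mathcal B_j}a_{st}V_t|_4\big\|_4\le\sqrt3\,\Theta_VA$. The analogous bound holds for $U$, and hence for $U^{(k)}$. Now

$$
Q_j-Q_j^{(k)}=\sum_{s\in\mathcal B_j}(U_s-U_s^{(k)})\sum_{t\in\mathcal B_j}a_{st}V_t+\sum_{t\in\mathcal B_j}(V_t-V_t^{(k)})\sum_{s\in\mathcal B_j}a_{st}U_s^{(k)}.
$$

With $\eta=\Theta_V\delta^U+\Theta_U\delta^V$, the inequalities of Jensen and Cauchy–Schwarz give

$$
\big\||P_kQ_j|_4\big\|_2\le\sqrt3A\sum_{s\in\mathcal B_j}\eta(s-k).
$$

For $k\in\mathcal B_{j+i}$, $i\in\mathbb Z$, the last sum is at most $\eta_i=\sum_{|l+iN|<N}\eta(l)$.

Write $Q_j=\sum_{i\in\mathbb Z}Q_{j,i}$ with $Q_{j,i}=\sum_{k\in\mathcal B_{j+i}}P_kQ_j$. For fixed $i$, the sums $\sum_{j\le n}w_jQ_{j,i}$ form a martingale in $n$. Doob's inequality and the second part of (A.4) give

$$
\Big\|\max_n\Big|\sum_{j\le n}w_jQ_{j,i}\Big|_4\Big\|_2\le6A\eta_i\Big(N\sum_jw_j^2\Big)^{1/2}.
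$$

Summing over $i$ proves the lemma, because $\sum_i\eta_i\le2\sum_l\eta(l)=4\Theta_U\Theta_V$. ∎

**The covariance.** Define

$$
\Sigma_u(h,h')=\sum_t\operatorname{Cov}\big(X_0(u)X_h(u),X_t(u)X_{t+h'}(u)\big).
$$

By (A.1), the terms are dominated by a sequence that is summable in $t$ and independent of $u$. The same sequence dominates them when $g_u$ is replaced by $g_u^{[m]}$. Thus the corresponding quantities $\Sigma_u^{[m]}(h,h')$ converge boundedly to $\Sigma_u(h,h')$.

For finitely supported $(c_h)$, Lemma A.1 with $d=M=1$ gives

$$
0\le\sum_{h,h'}c_hc_{h'}\Sigma_u(h,h')=\lim_{n\to\infty}\frac1n\operatorname{Var}\Big(\sum_{s,t\le n}c_{t-s}X_s(u)X_t(u)\Big)\le(24\Theta^2)^2\sum_hc_h^2.
$$

The $b(\phi,h)$ are the Fourier coefficients of $\phi(|\lambda|)/2$. Therefore

$$
\lim_{L\to\infty}\frac1{4\pi^2}\sum_{|h|,|h'|<L}b(\phi_1,h)b(\phi_2,h')\Sigma_u(h,h')\tag{A.5}
$$

exists and defines a nonnegative bilinear form on $L^2[0,\pi]$, bounded uniformly in $u$. Expanding the covariances into cumulants gives

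$$
\Sigma_u(h,h')=2\pi\int_{-\pi}^\pi f^2(u,\lambda)\big(e^{i\lambda(h'-h)}+e^{i\lambda(h'+h)}\big)d\lambda+\sum_t\operatorname{cum}\big(X_0(u),X_h(u),X_t(u),X_{t+h'}(u)\big).
$$

Since $f$ is bounded, the integral contributes the first term of (2.1) to (A.5). Hence $\kappa_u$ exists, and (A.5) equals $\sigma_u(\phi_1,\phi_2)$.

**Reduction to two claims.** The classes $\Phi_q$ increase with $q$, so we may assume $4/3\le q<2$. To prepare for Section 3, let $w$ be the constant sequence $1$ or one of two independent copies of $(e_j)$. By conditioning, Lemma A.1 applies to each $w$, with $(N\sum_j w_j^2)^{1/2}$ replaced by $\sqrt T$. Put

$$
\mathbb F_T^w(v,\phi)=T^{-1/2}\sum_{j\le vM}w_j\big(Y_j(\phi)-EY_j(\phi)\big).
$$

For $|h|<N$ write $|h|_N=\min(|h|,N-|h|)$. Then

$$
Y_j(\phi)=\frac1{2\pi}\sum_{s,t\in\mathcal B_j}b_N(\phi,t-s)X_sX_t,\qquad b_N(\phi,h)=\frac1N\sum_{k=1}^{N/2}\phi(\lambda_k)\cos(\lambda_kh),
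$$

and $b_N(\phi,h)$ depends on $h$ only through $|h|_N$. Define

$$
S_T^w(v,h)=T^{-1/2}\sum_{j\le vM}w_j\sum_{\substack{s,t\in\mathcal B_j\\ t-s\equiv h\ (\mathrm{mod}\ N)}}(X_sX_t-EX_sX_t),
$$

which is even in $h$. For a power of two $L\le N/2$, let

$$
\mathbb F^w_{T,L}(v,\phi)=\frac1{2\pi}\sum_{|h|<L}b_N(\phi,h)S_T^w(v,h).
$$

We prove two claims.

(1) With $C$ independent of $N$, $M$ and $L$,

$$
\Big\|\sup_{v\in[0,1],\,\phi\in\Phi_q}|\mathbb F_T^w-\mathbb F_{T,L}^w|\Big\|_2\le CL^{1/2-1/q}.\tag{A.6}
$$

(2) For fixed $L$, the three processes $(S_T^w(\cdot,h))_{0\le h<L}$ converge jointly to independent copies of a continuous centered Gaussian process $S$ with

$$
\operatorname{Cov}\big(S(v,h),S(v',h')\big)=\int_0^{\min(v,v')}\Sigma_u(h,h')\,du.\tag{A.7}
$$

These claims imply the theorem. Indeed, bounding a Riemann sum by oscillations gives

$$
\sup_{\phi\in\Phi_q}|b_N(\phi,h)-b(\phi,h)|\le N^{-1/q}+\pi|h|/N.\tag{A.8}
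$$

So by (2), $\mathbb F^w_{T,L}\Rightarrow\mathbb F_L$, where $\mathbb F_L(v,\phi)=(2\pi)^{-1}\sum_{|h|<L}b(\phi,h)S(v,|h|)$.

By (A.6) and Fatou's lemma, $\|\sup|\mathbb F_{L'}-\mathbb F_L|\|_2\le CL^{1/2-1/q}$ for powers of two $L'>L$. Hence $\mathbb F_L$ converges uniformly, almost surely and in $L^2$, to a centered Gaussian process $\mathbb F$. This process takes values in a separable subspace and is therefore tight. Its covariance is given by (A.5) and (A.7). Testing against bounded Lipschitz functions and using (A.6) once more, we conclude:

$$
\text{the three processes }\mathbb F_T^w\text{ converge jointly to independent copies of }\mathbb F.\tag{A.9}
$$

The case $w\equiv1$ is Theorem 2.3.

*Proof of (A.6).* The difference $\mathbb F_T^w-\mathbb F_{T,L}^w$ is the sum, over powers of two $H$ with $L\le H\le N/2$, of the contributions of the pairs with $H\le|t-s|_N<2H$.

Fix $H$ and let $p=\lceil N/(8H)\rceil$. Then $p\le N/(2H)$, and $1/8\le ph/N\le1/2$ whenever $H\le h<2H$ and $h\le N/2$. For such $h$ define

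$$
\alpha_h(k)=\frac{\sin\big((\lambda_k-\lambda_p/2)h\big)}{2\sin(\pi ph/N)}.
$$

We have $|\alpha_h(k)|\le2$ and $\alpha_h(k+p)-\alpha_h(k)=\cos(\lambda_kh)$.

Put $\phi[k]=\phi(\lambda_k)$ for $1\le k\le N/2$ and $\phi[k]=0$ otherwise. Summation by parts gives

$$
b_N(\phi,h)=\frac1N\sum_{k=1}^N\big(\phi[k-p]-\phi[k]\big)\alpha_h(k).\tag{A.10}
$$

Splitting $k$ into residue classes modulo $p$, we get for $\phi\in\Phi_q$

$$
\frac1N\sum_{k=1}^N\big|\phi[k-p]-\phi[k]\big|^q\le\frac{3p}N\le\frac3{2H}.\tag{A.11}
$$

Let $a_{st}=(\alpha_{|t-s|_N}(k))_{k\le N}\in\mathbb R^N$ for the pairs under consideration, and $a_{st}=0$ otherwise. Each row and column has at most $2H$ nonzero entries, so we may take $A^2=8H$. Let $Q_j$ be as in Lemma A.1 with $U=V=X$.

Since $q\ge4/3$, Hölder's inequality, (A.10) and (A.11) bound the contribution of these pairs, uniformly in $v$ and $\phi$, by

$$
CH^{-1/q}\,T^{-1/2}\max_{n\le M}\Big|\sum_{j\le n}w_jQ_j\Big|_4 .
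$$

By Lemma A.1 this has $L^2$ norm at most $CH^{1/2-1/q}$. As $q<2$, summing over $H$ proves (A.6). ∎

*Proof of claim (2).*

*Step 1: reduction to finite dependence.* By Lemma A.1 with $d=A=1$, replacing $g_{t,T}$ by $g_{t,T}^{[m]}$ changes $S_T^w(\cdot,h)$ by a process whose supremum has $L^2$ norm at most $48\Theta\Theta_{T,m}$. The Gaussian processes associated with $\Sigma_u^{[m]}$ converge weakly to $S$, since the covariances converge boundedly. By (A.3) and [2, Theorem 3.2], we may assume that all $g_{t,T}$ and $g_u$ depend only on $\varepsilon_{-m},\dots,\varepsilon_m$. Constants may now depend on $m$ and $L$.

*Step 2: independent blocks.* Put $Z_t(h)=X_tX_{t+h}-EX_tX_{t+h}$. Let $\mathcal B_j'$ be $\mathcal B_j$ without its first $m$ and last $m+L$ elements, and put

$$
W_j(h)=\sum_{t\in\mathcal B'_j}Z_t(h),\qquad 0\le h<L.
$$

The vector $W_j$ depends only on the innovations indexed by $\mathcal B_j$, so the $W_j$ are independent.

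The inner sum in $S_T^w(v,h)$ differs from $W_j(h)$ by $2m+L$ centered products. These remainders have bounded variance. For large $N$, those with even $j$ are independent, and so are those with odd $j$. By Doob's inequality, their total contribution is $O_P(\sqrt{M/T})=o_P(1)$, uniformly in $v$.

*Step 3: covariances.* By finite dependence, (A.2) and Hölder's inequality,

$$
\begin{aligned}
\frac1T\sum_{j\le vM}\operatorname{Cov}(W_j(h),W_j(h'))&=\frac1T\sum_{t\le vT}\sum_{|i|\le2m+L}\operatorname{Cov}(Z_t(h),Z_{t+i}(h'))+O\Big(\frac1N+\frac1M\Big)\\
&\to\int_0^v\Sigma_u(h,h')\,du.
\end{aligned}
$$

The same limit holds for $w_jW_j$. Different choices of $w$ give uncorrelated vectors.

*Step 4: the Lindeberg condition.* Fix $h$ and drop it from the notation. By (A.2), the variable $Z_{\lceil uT\rceil}$, shifted to time zero, converges in $L^2(du\otimes P)$. Its square is therefore uniformly integrable, that is,

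$$
\lim_{K\to\infty}\limsup_T\frac1T\sum_tEZ_t^21\{|Z_t|>K\}=0.\tag{A.12}
$$

Write $W_j=W_j'+W_j''$, where $W_j'$ is the sum of the centered variables $Z_t1\{|Z_t|\le K\}-EZ_t1\{|Z_t|\le K\}$. Finite dependence gives

$$
EW_j'^4\le CK^4N^2,\qquad EW_j''^2\le C\sum_{t\in\mathcal B_j}EZ_t^21\{|Z_t|>K\}.
$$

Since $W_j^21\{|W_j|>x\}\le16W_j'^4/x^2+4W_j''^2$, we obtain

$$
\frac1T\sum_jEW_j^21\{|W_j|>\epsilon\sqrt T\}\le\frac{CK^4}{\epsilon^2M}+\frac CT\sum_tEZ_t^21\{|Z_t|>K\}.
$$

The left side thus tends to zero by (A.12). Conditioning on $w_j$ and dominated convergence give the same conclusion for $w_jW_j$. The invariance principle for independent random vectors under the Lindeberg condition, a special case of [7, Theorem 7.1.4], now proves claim (2). ∎

### A.2. Proof of Theorem 2.4

Put $x=2\pi\lfloor\omega N/2\rfloor/N$. Abbreviate $b_N(h)=b_N(\phi_\omega,h)$ and $b^x(h)=\sin(xh)/(2\pi h)$, with $b^x(0)=x/(2\pi)=b_N(0)$. Summing the Dirichlet kernel gives, for $0<|h|<N$,

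$$
b_N(h)=\frac{\sin(xh)\cot(\pi h/N)+\cos(xh)-1}{2N}.\tag{A.13}
$$

For $|h|<N$, the bound for geometric sums and an elementary comparison give

$$
|b_N(h)|\le\frac1{1+|h|_N},\qquad\frac{N-|h|}{1+|h|_N}\le\frac N{1+|h|}.\tag{A.14}
$$

**Replacing the covariances.** Let $\bar\gamma_s(h)=T\int_{(s-1)/T}^{s/T}\gamma(u,h)\,du$, and define

$$
\mathrm{err}(h)=\sum_{j\le M}\ \sum_{s,\,s+h\in\mathcal B_j}|EX_sX_{s+h}-\bar\gamma_s(h)|.
$$

Clearly $\mathrm{err}(h)\le M(N-|h|)(r_T(h)+r(h))$.

For a second bound, let $\zeta_i$ be $\|g_{i,T}-g_{i/T}\|_2$ plus the $L^2$ variation of $u\mapsto g_u$ on $[(i-1)/T,i/T]$. Assumption 2.2 gives $\sum_i\zeta_i\le C$, and the Cauchy–Schwarz inequality gives

$$
|EX_sX_t-\bar\gamma_s(t-s)|\le2\Theta\sum_{i=\min(s,t)}^{\max(s,t)}\zeta_i .
$$

A given $i$ occurs for at most $\min(|h|+1,N-|h|)$ pairs with lag $h$. Hence $\mathrm{err}(h)\le C(1+|h|_N)$.

Use the second bound for $|h|\le\epsilon\sqrt T$ and the first for the remaining lags. With (A.14) we find

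$$
\sum_{|h|<N}\frac{\mathrm{err}(h)}{1+|h|_N}\le C(1+\epsilon\sqrt T)+\frac{\sqrt T}\epsilon\sum_{|h|>\epsilon\sqrt T}\big(r_T(h)+r(h)\big).
$$

Since $\epsilon>0$ is arbitrary, it follows that

$$
\sum_{|h|<N}\frac{\mathrm{err}(h)}{1+|h|_N}=o(\sqrt T).\tag{A.15}
$$

This argument does not use $M\to\infty$. In particular, with $m_j(\omega)=(2\pi)^{-1}\sum_{s,t\in\mathcal B_j}b_N(t-s)\bar\gamma_s(t-s)$,

$$
\sum_{j\le M}\sup_\omega|EY_j(\phi_\omega)-m_j(\omega)|=o(\sqrt T).\tag{A.16}
$$

**The leading term.** Put

$$
\Gamma(h)=\frac1T\sum_{j\le vM}\ \sum_{s,\,s+h\in\mathcal B_j}\bar\gamma_s(h),\qquad\Gamma^0(h)=\int_0^{v_M}\gamma(u,h)\,du.
$$

Note that $\Gamma(h)=0$ for $|h|\ge N$. We have

$$
\frac1T\sum_{j\le vM}m_j(\omega)-\frac1{2\pi}\int_0^{v_M}\!\!\int_0^xf(u,\lambda)\,d\lambda\,du=\frac1{2\pi}\sum_{h\ne0}\big(b_N(h)\Gamma(h)-b^x(h)\Gamma^0(h)\big).\tag{A.17}
$$

Multiply the $h$th term of the sum by $N$. For $|h|\le N/2$ the result is

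$$
N\big(b_N(h)-b^x(h)\big)\Gamma(h)-b^x(h)\,N\big(\Gamma^0(h)-\Gamma(h)\big).
$$

By (A.13), $N|b_N(h)-b^x(h)|\le C$, and clearly $N|\Gamma^0(h)-\Gamma(h)|\le|h|r(h)$. So the expression is bounded by $Cr(h)$. For $|h|>N/2$ the same bound follows from (A.14) and $|\Gamma(h)|\le(1-|h|/N)_+\,r(h)$.

Now fix $h$. Uniformly in $(v,\omega)$, formula (A.13) and the bounded variation of $\gamma(\cdot,h)$ give

$$
N\big(b_N(h)-b^x(h)\big)\to\frac{\cos(\pi\omega h)-1}2,\qquad N\big(\Gamma^0(h)-\Gamma(h)\big)\to|h|\int_0^v\gamma(u,h)\,du .
$$

By dominated convergence, $N$ times (A.17) converges uniformly to

$$
\frac1{2\pi}\sum_{h\ge1}\Big(\cos(\pi\omega h)-1-\frac{\sin(\pi\omega h)}\pi\Big)\int_0^v\gamma(u,h)\,du.
$$

Subtracting $v_M$ times the value at $v=1$ and using (A.16) proves (2.2).

**Part (a).** Here $\Gamma(h)$ and $\Gamma^0(h)$ are proportional to $v_M$ for every $h\ne0$. So (A.17) cancels exactly in that subtraction, and $E\hat D_T-D_{N,M}=o(T^{-1/2})$. Theorem 2.3 gives the assertion.

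**Part (b).** Suppose that $\beta\equiv0$. Fix $v$ and put

$$
c_h=\int_0^1(1_{[0,v]}(u)-v)\gamma(u,h)\,du,\qquad\Psi(z)=\sum_{h\ge1}c_h(z^h-1).
$$

The function $\Psi$ is analytic in the unit disc and continuous on its closure. The identity $\beta(v,\cdot)\equiv0$ says that $\operatorname{Im}\Psi=\pi\operatorname{Re}\Psi$ on the upper half circle. As the $c_h$ are real, $\operatorname{Im}\Psi=-\pi\operatorname{Re}\Psi$ on the lower half circle.

Let $a=(2/\pi)\arctan\pi\in(0,1)$. The principal branch of $((1-z)/(1+z))^a$ has argument $-\arctan\pi$ on the upper half circle and $\arctan\pi$ on the lower one. Therefore

$$
\Psi(z)\Big(\frac{1-z}{1+z}\Big)^a
$$

has real boundary values almost everywhere. It lies in the Hardy space $H^1$ because $a<1$, so it is constant. It vanishes at $z=1$, and hence all $c_h$ are zero.

Since $v$ was arbitrary, $\gamma(\cdot,h)$ is constant for every $h\ne0$, which is case (a). Thus $\beta\not\equiv0$ in case (b). The two limits follow from (2.2) and Theorem 2.3, and the equivalence follows by passing to subsequences. ∎

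### A.3. Proof of Theorem 2.5

Call $\lfloor(s+t)/2\rfloor$ the midpoint of the pair $(s,t)$. Then $\tilde F_T(v,\phi)$ is $(2\pi T)^{-1}$ times the sum of $\tilde b(\phi,t-s)X_sX_t$ over the pairs with midpoint at most $vT$. Here $\tilde b=b_T$ in the discrete case and $\tilde b=b$ in the Lebesgue case. We verify analogues of the two claims of Section A.1, again for $4/3\le q<2$.

**Large lags.** Consider the weights $b_{N'}$ with $N'=T$ or with even $N'>2T$. Our bounds will not depend on $N'$, so the Lebesgue case follows from (A.8) by letting $N'\to\infty$.

Fix a power of two $H\le T$. Define $a_{st}\in\mathbb R^{N'}$ as in the proof of (A.6), with $N'$ in place of $N$. For an interval $I$, let $Q_I$ be the sum of $a_{st}(X_sX_t-EX_sX_t)$ over the pairs with midpoint in $I$. We claim that

$$
\Big\|\max_{n\le T}|Q_{[1,n]}|_4\Big\|_2\le C\sqrt{TH}\,\log(2H).\tag{A.18}
$$

The set $[1,n]$ is a union of consecutive dyadic intervals of length $H$ and at most one dyadic interval of each smaller length. In $Q_I$, each row and column has at most $2|I|$ nonzero coefficients. We treat two kinds of pairs separately.

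*Pairs with $|t-s|\le N'/2$.* If $|I|\le H$, the pairs with midpoint in $I$ lie in a window of length $3H$. Split the dyadic intervals of length $H$ into three groups by their index modulo $3$. Within each group the windows are consecutive and disjoint. Lemma A.1, with shifted blocks of length $3H$, then bounds the maximum over multiples $n$ of $H$ by $C\sqrt{TH}$ in $L^2$.

For a shorter dyadic interval, the lemma with a single block gives $E|Q_I|_4^2\le C|I|H$. There are at most $2T/|I|$ intervals of that length. So the maximum over each of the $\log_2H$ shorter lengths has $L^2$ norm at most $C\sqrt{TH}$.

*Pairs with $|t-s|>N'/2$.* These occur only for $N'=T$, and their midpoints lie within $H+1$ of $T/2$. Lemma A.1 with a single block of length $T$ gives $E|Q_I|_4^2\le C|I|T$. For each dyadic length $|I|\le H$, at most $CH/|I|$ intervals contribute. Each length again costs at most $C\sqrt{TH}$.

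This proves (A.18). By (A.10) and (A.11), the analogue of (A.6) holds with the bound $CL^{1/2-1/q}\log(2L)$.

**Small lags.** For fixed $L$, the at most $L^2$ pairs with $|t-s|>T-L$ are negligible. It remains to show that the processes

$$
T^{-1/2}\sum_{t\le\lfloor vT\rfloor-\lfloor h/2\rfloor}Z_t(h),\qquad 0\le h<L,
$$

converge jointly to $S$. Step 1 of the proof of claim (2) applies, by Lemma A.1 with blocks of length one and second factor $X_{t+h}$. So we may assume finite dependence.

By (A.12), $\max_t|Z_t(h)|=o_P(\sqrt T)$. Choose $N\to\infty$ so slowly that $N=o(T)$ and $N\max_t|Z_t(h)|=o_P(\sqrt T)$, and put $M=\lfloor T/N\rfloor$. The partial sums differ from $\sum_{j\le vM}W_j(h)$ by $O(N)$ of the variables $Z_t(h)$ and by remainders of the kind treated in Step 2. Steps 3 and 4 do not use that $N$ divides $T$, so they give the required convergence. The first assertion now follows as in Section A.1.

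**The centering.** In both cases $|\tilde b(\phi_\omega,h)|\le1/(1+|h|_T)$. By (A.15) with $N=T$ and $M=1$, replacing $EX_sX_t$ by $\bar\gamma_s(t-s)$ changes $E\tilde F_T(v,\phi_\omega)$ by $o(T^{-1/2})$, uniformly.

After this replacement, the coefficient of $\tilde b(\phi_\omega,h)/(2\pi)$ differs from $\int_0^v\gamma(u,h)\,du$ by at most $C(1+|h|)r(h)/T$. For $|h|\le T/2$, formula (A.13) gives $|\tilde b(\phi_\omega,h)-b(\phi_\omega,h)|\le C/T$. For $|h|>T/2$, both the $h$th term and $b(\phi_\omega,h)\int_0^v\gamma(u,h)\,du$ are $O(r(h)/T)$, by (A.14). Summing over $h$ gives

$$
E\tilde F_T(v,\phi_\omega)=\frac1{2\pi}\int_0^v\int_0^{\pi\omega}f(u,\lambda)\,d\lambda\,du+o(T^{-1/2})
$$

uniformly, which proves the second assertion. ∎

### A.4. Proof of Theorem 3.1

**The limit is nondegenerate.** Suppose that $G\equiv0$. Since

$$
\operatorname{Var}G(1/2,\omega)=\frac14\int_0^1\sigma_u(\phi_\omega,\phi_\omega)\,du,
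$$

the bounded nonnegative form $\int_0^1\sigma_u\,du$ vanishes on the $\phi_\omega$, and hence on all of $L^2[0,\pi]$. Evaluating it at $\cos(h\,\cdot)$ gives $\int_0^1\Sigma_u(h,h)\,du=0$ for all $h\ge1$.

For $h>4m$, independence gives

$$
\Sigma_u^{[m]}(h,h)=\sum_t\big(E\,g_u^{[m]}(\xi_0)g_u^{[m]}(\xi_t)\big)^2\ge\|g_u^{[m]}\|_2^4.
$$

By Lemma A.1, the square roots of $\Sigma_u(h,h)$ and $\Sigma_u^{[m]}(h,h)$ differ by at most $48\Theta\Theta_m$, uniformly in $h$. Thus $\liminf_h\Sigma_u(h,h)\ge\gamma(u,0)^2$. This forces $f=0$ almost everywhere, a contradiction.

So $G$ is a nonzero centered Gaussian process. Its paths are continuous, being uniform limits of continuous functions. For such a process the distribution function $H_G$ of $\sup|G|$ is continuous, and strictly increasing on $[0,\infty)$; see [8].

**Decomposition.** Define

$$
\Xi_T(v,\omega)=T^{-1/2}\sum_{j\le vM}e_j\big(EY_j(\phi_\omega)-E\bar Y(\phi_\omega)\big).
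$$

Then

$$
T^{-1/2}\sum_{j\le vM}e_j(Y_j-\bar Y)(\phi_\omega)=\mathbb F_T^e(v,\phi_\omega)-\Big(\frac1M\sum_{j\le vM}e_j\Big)\mathbb F_T^1(1,\phi_\omega)+\Xi_T(v,\omega).
$$

The middle term is $O_P(M^{-1/2})$ uniformly.

Suppose that $\sup|\Xi_T|=o_P(1)$. By (A.9), two conditionally independent replicates of $\hat G_T^*$ then converge jointly to independent copies of $G$. Hence the conditional distribution function $\hat H_T$ of $\sup|\hat G_T^*|$ satisfies $E\hat H_T(y)\to H_G(y)$ and $E\hat H_T(y)^2\to H_G(y)^2$. It follows that $\hat H_T(y)\to H_G(y)$ in probability for every $y$, and so $\hat c_{1-\alpha}\to c_{1-\alpha}$ in probability.

**Part (a).** In the first case $EY_j$ does not depend on $j$. In the second case $m_j$ does not depend on $j$, and (A.16) applies. In either case

$$
\sum_j\sup_\omega|EY_j(\phi_\omega)-E\bar Y(\phi_\omega)|=o(\sqrt T).
$$

Thus $\sqrt T\sup|E\hat D_T|\to0$ and $\sup|\Xi_T|=o_P(1)$. Theorem 2.3 and the continuity of $H_G$ complete the proof.

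**Parts (b) and (c).** Put $K_j(h)=\sum_{s,\,s+h\in\mathcal B_j}\Delta_T(s,h)$, and let $\bar K(h)$ be its average over $j$. The stationary part of (3.2) cancels, so

$$
EY_j(\phi_\omega)-E\bar Y(\phi_\omega)=\frac{a_T}{2\pi}\sum_{|h|<N}b_N(\phi_\omega,h)\big(K_j(h)-\bar K(h)\big).
$$

Here $|b_N|\le1$ and $|K_j(h)|\le N\max_s|\Delta_T(s,h)|$. For fixed $h$, the sum $T^{-1}\sum_{j\le vM}K_j(h)$ tends uniformly to $\int_0^v\Delta(u,h)\,du$. Uniform summability and (A.8) therefore give $a_T^{-1}E\hat D_T\to D_\Delta$ uniformly. Doob's inequality, applied for each $h$, gives

$$
\big\|\sup|\Xi_T|\big\|_2\le Ca_T\sqrt N .
$$

In case (b) this bound tends to zero, and the assertions follow. In case (c),

$$
\sqrt T\sup|\hat D_T|=\sqrt Ta_T\big(\sup|D_\Delta|+o_P(1)\big),\qquad\sup|\hat G_T^*|=O_P(1+a_T\sqrt N)=o_P(\sqrt Ta_T).
$$

By Markov's inequality for the conditional probabilities, $\hat c_{1-\alpha}=o_P(\sqrt Ta_T)$ as well. Hence the rejection probability tends to one.

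If $H_0$ fails, take $a_T=1$, $\gamma_T=0$ and $\Delta_T(s,h)=EX_sX_{s+h}$. The conditions on $\Delta_T$ hold by (A.1) and (A.2), and $D_\Delta=D\not\equiv0$.

**Part (d).** The values $I_j(\lambda_k)$, $1\le k\le N/2$, do not change when a constant is added on $\mathcal B_j$. This settles the case of constant $\mu$.

In general, let $\tau_j$ be the variation of $\mu$ on the $j$th block. After subtracting a constant on each block, we may assume $|\mu(t/T)|\le\tau_j$ on $\mathcal B_j$. By Parseval's identity and the Cauchy–Schwarz inequality, the trend changes $Y_j(\phi_\omega)$, uniformly in $\omega$, by at most

$$
\frac1{2\pi}\Big(N\tau_j^2+2\tau_j\sqrt N\Big(\sum_{t\in\mathcal B_j}X_t^2\Big)^{1/2}\Big).
$$

The expectations of these bounds sum to $O(N)$. Hence $\sqrt T\hat D_T$ and $\hat G_T^*$ both change by $O_P(N/\sqrt T)=o_P(1)$ uniformly, and the preceding arguments apply unchanged. ∎

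## References

[1] Bardet, J.-M., Doukhan, P. and León, J.R. (2008). Uniform limit theorems for the integrated periodogram of weakly dependent time series and their applications to Whittle's estimate. *J. Time Series Anal.* **29** 906–945.

[2] Billingsley, P. (1999). *Convergence of Probability Measures*, 2nd ed. New York: Wiley.

[3] Bücher, A., Dette, H. and Heinrichs, F. (2020). Detecting deviations from second-order stationarity in locally stationary functional time series. *Ann. Inst. Statist. Math.* **72** 1055–1094.

[4] Dahlhaus, R. (1988). Empirical spectral processes and their applications to time series analysis. *Stochastic Process. Appl.* **30** 69–83.

[5] Dahlhaus, R. and Polonik, W. (2009). Empirical spectral processes for locally stationary time series. *Bernoulli* **15** 1–39.

[6] Dudley, R.M. (1992). Fréchet differentiability, $p$-variation and uniform Donsker classes. *Ann. Probab.* **20** 1968–1982.

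[7] Ethier, S.N. and Kurtz, T.G. (1986). *Markov Processes: Characterization and Convergence*. New York: Wiley.

[8] Gaenssler, P., Molnár, P. and Rost, D. (2007). On continuity and strict increase of the CDF for the sup-functional of a Gaussian process with applications to statistics. *Results Math.* **51** 51–60.

[9] Heinrichs, F. and Rodríguez, L.A. (2026). A functional central limit theorem for locally stationary time series in Banach spaces. arXiv:2609.25791.

[10] Liu, W. and Wu, W.B. (2010). Asymptotics of spectral density estimates. *Econometric Theory* **26** 1218–1245.

[11] Neumann, M.H. and von Sachs, R. (1997). Wavelet thresholding in anisotropic function classes and application to adaptive estimation of evolutionary spectra. *Ann. Statist.* **25** 38–76. (This paper introduced the pre-periodogram.)

[12] Mikosch, T. and Norvaiša, R. (1997). Uniform convergence of the empirical spectral distribution function. *Stochastic Process. Appl.* **70** 85–114.

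[13] Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. *Ann. Probab.* **22** 1679–1706.

[14] Preuß, P., Vetter, M. and Dette, H. (2013). A test for stationarity based on empirical processes. *Bernoulli* **19** 2715–2749.

[15] Puchstein, R. and Preuß, P. (2016). Testing for stationarity in multivariate locally stationary processes. *J. Time Series Anal.* **37** 3–29.

[16] Rio, E. (2009). Moment inequalities for sums of dependent random variables under projective conditions. *J. Theoret. Probab.* **22** 146–163.

[17] Shao, X. (2011). A bootstrap-assisted spectral test of white noise under unknown dependence. *J. Econometrics* **162** 213–224.

[18] van der Vaart, A.W. and Wellner, J.A. (1996). *Weak Convergence and Empirical Processes*. New York: Springer.

[19] Wu, W.B. (2005). Nonlinear system theory: Another look at dependence. *Proc. Natl. Acad. Sci. USA* **102** 14150–14154.
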